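# Few-body physics to all orders: A convergent expansion for the Bose gas quenched to unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The early evolution of a condensate quenched to unitarity is usually described by two- and three-atom models with uncontrolled errors. We prove that, for the lattice-regularized gas in three dimensions, the few-body description is the beginning of a convergent series. In the thermodynamic limit, the momentum distribution, Tan's contact, the atom loss and all higher correlations are analytic in the density $n$ for $nb^3(1+\hbar t/2mb^2)^{5/2}<c$, where $b$ is the lattice spacing. The constant $c$ is the same for every on-site interaction, including ramps, three-body forces and three-body loss. Convergence persists when the light cone of one atom contains arbitrarily many others. The proven range includes times far beyond the cutoff time $mb^2/\hbar$, but does not reach the Fermi time.

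---

A Bose gas at infinite scattering length has no small coupling constant, and it decays by recombination. Experiments therefore reach it by a rapid quench from weak interactions [1,2]. Just after the quench, one expects only small groups of atoms to be correlated. Sykes *et al.* [3] pictured the gas as a collection of causally isolated regions. From a trapped two-atom model and a variational ansatz, they found that the contact $C$ grows linearly in time. Their two-body slope depended on the artificial trap, and they left open the role of larger groups of atoms.

Corson and Bohn [4] fixed the slope, obtaining $C=64\pi n^2\hbar t/m$. Qi, Shi and Zhai [5] supported this law with an ansatz for the many-body wave function, and Sharell and Enss [6] extended the two-body solution. Three-body effects have been studied in trapped models [7] and in truncated cumulant hierarchies [8,9], and thermal gases at second virial order [10]. None of these works bounds the omitted terms. Rigorous results on lattice bosons concern propagation speeds and the existence of the dynamics [11–13]. Convergent real-time cluster expansions are known for bounded local Hamiltonians at times of order the inverse coupling [14], which here would be the cutoff time. A recent theorem compares the dilute Fermi–Hubbard model with free dynamics over polynomially long times [15].

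In this letter we show that adding atoms one at a time gives a convergent expansion of the exact many-body dynamics. We first state the theorem, then evaluate its two-body term, and finally apply it to the contact, the momentum distribution and three-body loss. The leading two-body laws are known [3–6]. The new results are the convergence, the bound on every higher order, and their independence of the interaction. Proofs are in the supplementary material.

*Many-body expansion:* We use a periodic cubic lattice $\Lambda$ of side $\ell$, with $\hbar=b=1$, $J=1/2m$ and $\tau=Jt$. The Hamiltonian is

$$
H(t)=\sum_{\mathbf k,\sigma}\epsilon_{\mathbf k}\,a^\dagger_{\mathbf k\sigma}a_{\mathbf k\sigma}+\sum_{x}W_x(t),\qquad \epsilon_{\mathbf k}=2J\sum_{i=1}^3(1-\cos k_i). \tag{1}
$$

The index $\sigma$ runs over finitely many internal states. The on-site term $W_x(t)$ is Hermitian, piecewise continuous in time, and the same on all sites. It conserves the number of atoms on the site and vanishes on an empty site. Nothing is assumed about its sign or size. We also allow Lindblad loss with jump operators $\sqrt{\gamma/6}\,a_x^3$, for any $\gamma\ge0$.

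Initially the gas is a coherent state of density $n$ in the internal state $\sigma=0$, whose field we call $a_x$. With $A_{\mathbf k}=\sum_xe^{-i\mathbf k\cdot x}a_x$, we study the normal-ordered cumulants and the local moments

$$
\Gamma_{pq}=\frac{1}{|\Lambda|}\big\langle A^\dagger_{\mathbf k'_1}\cdots A^\dagger_{\mathbf k'_q}A_{\mathbf k_1}\cdots A_{\mathbf k_p}\big\rangle_c,\qquad g_r=\big\langle a_x^{\dagger r}a_x^r\big\rangle . \tag{2}
$$

The momenta in $\Gamma_{pq}$ conserve total momentum, and for $\Gamma_{pq}$ we set $r=p+q$. Thus $\Gamma_{10}$ is the condensate amplitude, $\Gamma_{11}$ is the momentum distribution $n_{\mathbf k}$ at $\mathbf k\ne0$, and $g_1$ is the surviving density. Define the volume

$$
\Omega(t)=10^8\,(1+\tau)^{5/2}. \tag{3}
$$

**Theorem.** *Write*

$$
\Gamma_{pq}=n^{r/2}\sum_{\mu\ge0}\Gamma_{pq}^{(\mu)}n^\mu,\qquad g_r=n^r\sum_{\mu\ge0}g_r^{(\mu)}n^\mu . \tag{4}
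$$

*Each coefficient $X^{(\mu)}$ of these series is determined by the dynamics of at most $r+\mu$ atoms. For all $\ell$ above a threshold that depends only on $\tau$, and for all $W$, $\gamma$ and momenta,*

$$
|X^{(\mu)}|\le14\,(r+\mu)^{r-2}\,\Omega^{\,r+\mu-1}. \tag{5}
$$

*Each coefficient has a limit as $\ell\to\infty$. Consequently, for $n\Omega<1$, the thermodynamic limits exist and are given by the absolutely convergent series (4).*

By Fourier inversion, Eq. (5) also holds for cumulants in position space. It orders the correlations in the sense sought in Ref. [3]: each additional atom in a cluster costs at most a factor of order $n\Omega$.

The exponent $5/2$ has a simple origin. We write the wave function as a sum over groups of atoms that share no site. Interactions then act only within groups, and groups merge only through hopping. This removes $W$ from the estimates and gives a factor $\tau$ per merger. Each merger also brings a spatial sum over the light-cone volume $\tau^3$. The relative position of two groups is uniformly distributed before they meet, so this sum costs only the square root of that volume. The product is $\tau\cdot\tau^{3/2}$.

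Causal isolation would require $n\tau^3\ll1$. At the edge of our range, $n\tau^3$ grows as $n^{-1/5}$ when $n\to0$. The few-body description therefore outlasts the picture that motivated it.

*Two-body term:* From now on we take the thermodynamic limit and choose

$$
W_x=\tfrac12U a_x^{\dagger2}a_x^2+\tfrac16U_3a_x^{\dagger3}a_x^3,\qquad \frac1U=-\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\mathbf k}} . \tag{6}
$$

The integral covers the Brillouin zone. This value, $U\approx-7.914J$, gives an infinite scattering length, and the contact is $C=(mU)^2g_2$ [16]. The couplings $U_3$ and $\gamma$, which control the three-body parameter and the inelasticity, remain arbitrary.

Let $\Psi_N(x_1,\dots,x_N;t)$ be the $N$-atom wave function that starts from the constant $1$. There is no trap and no parameter to calibrate. The amplitude $f(t)=\Psi_2(0,0;t)$ satisfies

$$
mUf(t)=-8e^{i\pi/4}\sqrt{\pi t/m}+O(1), \tag{7}
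$$

and the Fourier transform of $\Psi_2-1$ in the relative coordinate is

$$
\hat u(\mathbf k,t)=-iU\int_0^t ds\,e^{-2i\epsilon_{\mathbf k}(t-s)}f(s). \tag{8}
$$

The first coefficients are $g_2^{(0)}=|f|^2$, $\Gamma_{10}^{(1)}=\hat u(0,t)$ and $\Gamma_{11}^{(1)}=|\hat u(\mathbf k,t)|^2$.

*Results:* Suppose that $n\Omega\le1/2$. Truncating the contact at clusters of $M+2$ atoms gives, for every $M\ge0$,

$$
\Big|\,C-(mU)^2n^2\sum_{\mu=0}^{M}g_2^{(\mu)}n^\mu\Big|\le28\,(mU)^2\,n\,(n\Omega)^{M+2}. \tag{9}
$$

Now let $n\to0$ with $\tau=n^{-\beta}$ and $0<\beta<2/5$. The length $\sqrt{t/m}$ becomes arbitrarily large compared with the lattice spacing, as the zero-range regime requires. Equation (9) shows that finitely many few-body problems then give the contact up to any prescribed power of $n$.

For $M=0$ and $\tau\ge1$, Eqs. (7) and (9) give

$$
C(t)=\frac{64\pi n^2t}{m}\Big[1+O(\tau^{-1/2})+O(n\tau^4)\Big], \tag{10}
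$$

with constants independent of $U_3$ and $\gamma$. The first correction is a lattice effect, and the second bounds everything done by the other atoms. The linear law of Refs. [3,4] is thus asymptotically exact for $0<\beta<1/4$.

The momentum distribution and condensate amplitude obey

$$
\big|n_{\mathbf k}-n^2|\hat u(\mathbf k,t)|^2\big|\le28\,(n\Omega)^3,\qquad \big|\langle a_x\rangle/\sqrt n-1\big|\le14\,n\Omega . \tag{11}
$$

The first bound is uniform in $\mathbf k\neq0$, including the momenta below $n^{1/3}$ where trapped models fail. Inserting the leading term of Eq. (7) into Eq. (8) gives the scaling form of Refs. [3,6] at small $k$.

Since $|\hat u(0,t)|$ grows as $\tau^{3/2}$, Eq. (5) cannot hold with an exponent below $3/2$ in Eq. (3). The best possible exponent therefore lies between $3/2$ and $5/2$.

*Three-body term:* The next coefficient of the contact is

$$
g_2^{(1)}=\sum_{z}\Big(|\Psi_3(0,0,z;t)|^2-|f(t)|^2\Big), \tag{12}
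$$

where $\Psi_3$ evolves with the complex coupling $U_3-i\gamma/2$. By Eq. (9), including this term leaves an error of order $n^4\tau^{15/2}$ in $C$.

For the loss we use $\dot g_1=-\gamma g_3/2$ and $g_3^{(0)}=|\Psi_3(0,0,0;t)|^2$. The lost fraction $F=1-g_1/n$ starts at second order, and Eq. (5) gives

$$
\Big|\,F-\frac{\gamma n^2}{2}\int_0^t ds\,|\Psi_3(0,0,0;s)|^2\Big|\le7\,(n\Omega)^3,\qquad F\le10\,(n\Omega)^2 . \tag{13}
$$

These bounds hold however large $\gamma$ is. They replace the trapped three-atom estimate of Ref. [3] by a free-space calculation with a controlled remainder.

In summary, the early dynamics of the quenched lattice gas is a convergent sum over few-body problems, with a radius that no on-site interaction can reduce below $1/\Omega$. Two limitations remain. First, in terms of the Fermi frequency $\omega_F=\hbar(6\pi^2n)^{2/3}/2m$, the proven range is $\omega_Ft\lesssim(nb^3)^{4/15}$. It does not allow $b\to0$ at fixed $n$ and $t$, which would require the exponent $3/2$. Second, the constant in Eq. (3) is crude and gives no useful error bar at present experimental densities.

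---

## Supplementary material

*Connected wave functions:* Consider distinguishable atoms with labels in a finite set $S$, and let $N=|S|$. They evolve for $0\le s\le T=2t+1/J$ under

$$
H_S(s)=\sum_{j\in S}\eta_j(s)\,h_j+\sum_xw_{S(x)}(s). \tag{S1}
$$

Here $h_j$ is the one-atom kinetic energy, $\eta_j\in\{0,\pm1\}$, and $S(x)$ is the set of labels on site $x$. Each $w_X$ is an arbitrary Hermitian operator on the internal states of the labels in $X$, with $w_\emptyset=0$. Every atom starts in a plane wave of modulus one and a normalized internal state.

Let $\Phi_S(s)$ be the solution. Define its connected parts by

$$
\Phi_S=\sum_\pi\bigotimes_{B\in\pi}u_B, \tag{S2}
$$

where $\pi$ runs over the partitions of $S$. Absolute values below denote norms in the internal space. The moduli of these wave functions, and of the $G_B$ introduced below, are invariant under a common translation of their arguments. Set

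$$
\theta=\frac1{8(1+\tau)},\qquad K=2900\,\theta^{-3/2},\qquad\lambda(s)=K(1+48Js).
$$

The theorem will follow from the estimate

$$
\frac1{|\Lambda|}\sum_{x\in\Lambda^S}|u_S(x;T)|\le5^N N^{N-2}\,[1+\lambda(T)]^{N-1}, \tag{S3}
$$

which we prove in the next three sections.

*Weighted norm:* We use the exponential weights of Combes and Thomas [17], summed over their centres as in a Wiener amalgam norm. Let $|x|$ be the $\ell^1$ distance on the torus. Put $\rho_z(x)=c_0^3e^{-\theta|x-z|}$, normalized so that $\sum_x\rho_z(x)^2=1$. Since $\sum_{y\in\mathbb Z}e^{-2\theta|y|}=\coth\theta>1/\theta$, we have $c_0^2\le\theta$ for large $\ell$. Define

$$
\|\phi\|_*=\frac1{|\Lambda|}\sum_{z\in\Lambda^S}\Big\|\prod_{j\in S}\rho_{z_j}(x_j)\,\phi\Big\|_2 .
$$

This norm is monotone in $|\phi|$ and unchanged when one coordinate is shifted. It equals one for a single plane wave. It has three further properties.

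(i) It dominates the $\ell^1$ norm per site: $|\Lambda|^{-1}\sum_x|\phi(x)|\le\|\phi\|_*$. To see this, insert $\sum_z\prod_j\rho_{z_j}(x_j)^2=1$ and apply the Cauchy–Schwarz inequality for each $z$.

(ii) Evolution under $H_S$ for a time $s$ increases it by at most $e^{\kappa Ns}$, where $\kappa=6J\sinh\theta$. Indeed, the weights commute with the on-site terms. The anti-Hermitian part of $\rho_zh\rho_z^{-1}$ has six entries in each row and column, each of modulus at most $J\sinh\theta$. Its norm is therefore at most $\kappa$, and the claim follows for each $z$ separately.

(iii) Let $\phi,\psi\ge0$ be translation-invariant functions of disjoint label sets $A\ni j$ and $A'\ni l$. Then, for every lattice vector $e$,

$$
\|\delta_{x_j+e,\,x_l}\,\phi\,\psi\|_*\le K\,\|\phi\|_*\|\psi\|_* . \tag{S4}
$$

To prove (iii), shift $x_j$ so that $e=0$. Fix the centres $Z$ of the labels in $A\setminus\{j\}$. Let $\phi_Z(x)$ be the weighted $\ell^2$ norm of $\phi$ over those labels, at $x_j=x$. Define $\psi_{Z'}$ likewise. For functions of one site, put

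$$
\mathcal N(\alpha)=\sum_z\|\rho_z\alpha\|_2,\qquad Q(\alpha,\alpha')=\sum_{z,z'}\|\rho_z\rho_{z'}\alpha\alpha'\|_2 .
$$

Then $\|\phi\|_*=|\Lambda|^{-1}\sum_Z\mathcal N(\phi_Z)$, and the left side of (S4) is $|\Lambda|^{-1}\sum_{Z,Z'}Q(\phi_Z,\psi_{Z'})$.

Let $T_y$ denote translation by $y$. Translating all centres $Z'$ by $y$ replaces $\psi_{Z'}$ by $T_y\psi_{Z'}$. Averaging over $y$, we see that it suffices to show

$$
\sum_yQ(\alpha,T_y\alpha')\le K\,\mathcal N(\alpha)\,\mathcal N(\alpha').
$$

Write $\alpha=\sum_z\rho_z(\rho_z\alpha)$, and similarly for $\alpha'$. By subadditivity and translation invariance, the claim reduces to

$$
\sum_yQ(\rho_0\alpha,\rho_yT_y\alpha')\le K\|\alpha\|_2\|\alpha'\|_2 .
$$

The left side is at most $\sum_yI(y)\|\alpha\,T_y\alpha'\|_2$, where $I(y)=\sum_{z,z'}\max_x(\rho_z\rho_{z'}\rho_0\rho_y)$. Because

$$
\sum_y\|\alpha\,T_y\alpha'\|_2^2=\|\alpha\|_2^2\|\alpha'\|_2^2,
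$$

it remains to show $\|I\|_2\le K$. This identity is what saves the square root of the light-cone volume.

The triangle inequality gives

$$
|x-z|+|x-z'|+|x|+|x-y|\ge\tfrac34|z|+\tfrac34|z'-y|+\tfrac14|y| .
$$

Hence, for $\theta\le1/8$,

$$
\|I\|_2\le\theta^6\coth^6(3\theta/8)\,\coth^{3/2}(\theta/4)\le2900\,\theta^{-3/2},
$$

where we used $x\coth x\le1+x^2/3$. This proves (iii).

*Groups that share no site:* The next decomposition is a quantum counterpart of the dynamical clusters used for classical hard spheres [18]. For a partition $\pi$, let $\chi_\pi$ be the indicator that no two of its blocks occupy a common site. Define $G_B$ recursively by

$$
\Phi_S=\sum_\pi\chi_\pi\bigotimes_{B\in\pi}G_B . \tag{S5}
$$

At $s=0$, $G_B$ is $\Phi_B$ restricted to configurations in which all labels of $B$ coincide. This solves (S5), because each configuration has exactly one partition into groups of coincident labels. Repeated use of (S4) gives $\|G_S(0)\|_*\le K^{N-1}$.

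Let $R_S=(i\partial_s-H_S)G_S$. The on-site terms commute with $\chi_\pi$, and on its support they are additive over blocks. Applying $i\partial_s-H_S$ to (S5) therefore gives

$$
\sum_\pi\chi_\pi\sum_{B\in\pi}R_B\otimes\bigotimes_{B'\ne B}G_{B'}=\sum_\pi\sum_j\eta_j\,[h_j,\chi_\pi]\bigotimes_{B\in\pi}G_B . \tag{S6}
$$

Take $j\in A\in\pi$. Let $\chi_\pi^{j}$ be the exclusion indicator with label $j$ omitted. Let $P_{A'}(y)$ be the indicator that block $A'$ occupies site $y$. On the support of $\chi_\pi^j$ the other blocks occupy disjoint sites, so

$$
\chi_\pi=\chi_\pi^j\Big[1-\sum_{A'\ne A}P_{A'}(x_j)\Big].
$$

Write $T_{je}$ for the substitution $x_j\to x_j+e$, where $e$ is one of the six unit vectors. Then

$$
[h_j,\chi_\pi]=-J\chi_\pi^j\sum_e\sum_{A'\ne A}\big[P_{A'}(x_j)-P_{A'}(x_j+e)\big]T_{je}. \tag{S7}
$$

Let $\pi'$ be obtained from $\pi$ by joining $A$ and $A'$, and $\pi''$ by joining $A$, $A'$ and $A''$. Distinguishing whether $x_j$ is occupied by a third block gives

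$$
\chi_\pi^j=\chi_{\pi'}\,\xi+\sum_{A''\ne A,A'}\chi_{\pi''}\,\xi'\,P_{A''}(x_j). \tag{S8}
$$

Here $\xi$ is the indicator that $A\setminus\{j\}$ and $A'$ share no site. Similarly, $\xi'$ indicates that no two of $A\setminus\{j\}$, $A'$ and $A''$ do.

Insert (S8) into (S7) and use $\xi'P_{A'}(x_j)P_{A''}(x_j)=0$. Equation (S6), which determines $R_S$ recursively, is then solved by

$$
\begin{aligned}
R_S={}&-J\sum_{(A,A')}\sum_{j\in A}\sum_e\eta_j\,\xi\,\big[P_{A'}(x_j)-P_{A'}(x_j+e)\big]\,(T_{je}G_A)\otimes G_{A'}\\
&+J\sum_{(A,A',A'')}\sum_{j\in A}\sum_e\eta_j\,\xi'\,P_{A'}(x_j+e)P_{A''}(x_j)\,(T_{je}G_A)\otimes G_{A'}\otimes G_{A''}.
\end{aligned}\tag{S9}
$$

The outer sums run over ordered partitions of $S$ into two and three nonempty sets. The interaction no longer appears explicitly.

Bound $P_{A'}(y)$ by $\sum_{l\in A'}\delta_{y,x_l}$ and apply (S4). With $Y_A=|A|\,\|G_A\|_*$, this gives

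$$
\|R_S\|_*\le12JK\sum_{(A,A')}Y_AY_{A'}+6JK^2\sum_{(A,A',A'')}Y_AY_{A'}Y_{A''}. \tag{S10}
$$

*Counting trees:* We show by induction on $N$ that

$$
\|G_S(s)\|_*\le e^{\kappa Ns}N^{N-2}\lambda(s)^{N-1}. \tag{S11}
$$

The case $N=1$ is immediate. Counting labelled trees with one marked, oriented edge and using Cayley's formula gives

$$
\sum_{(A,A')}|A|^{|A|-1}|A'|^{|A'|-1}=2(N-1)N^{N-2}.
$$

Applying this identity twice bounds the corresponding sum over three sets by $4(N-1)N^{N-2}$. Since $\lambda\ge K$, the induction hypothesis and (S10) yield

$$
e^{-\kappa Ns}\|R_S\|_*\le48JK\,(N-1)N^{N-2}\lambda^{N-2}=N^{N-2}\frac{d}{ds}\lambda^{N-1}.
$$

Duhamel's formula, property (ii) and $\|G_S(0)\|_*\le\lambda(0)^{N-1}$ now give (S11).

To return to $u_S$, write $\chi_\pi=\prod_{\{B,B'\}}(1-O_{BB'})$, where $O_{BB'}$ indicates a shared site. Expand the product into graphs on the blocks. Comparison with (S2) shows that $u_S$ is the part of (S5) coming from connected graphs.

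Penrose's inequality [19] states that, for any graph, the sum of $(-1)^{\#\mathrm{edges}}$ over its connected spanning subgraphs is at most its number of spanning trees in absolute value. Therefore

$$
|u_S|\le\sum_\pi\ \sum_{\text{trees on }\pi}\ \prod_{\text{edges }BB'}\Big(\sum_{j\in B,\,l\in B'}\delta_{x_j,x_l}\Big)\prod_{B\in\pi}|G_B| .
$$

The Kronecker symbols along a tree fix all relative translations of the blocks. The sum over positions per site thus factorizes into $\prod_B|\Lambda|^{-1}\sum_x|G_B|$.

Now use property (i) and (S11). Apart from the factor $e^{\kappa NT}$, the resulting sum counts trees on $S$ with weight $\lambda$ for an edge inside a block and weight $1$ for an edge between blocks. It equals $N^{N-2}(1+\lambda)^{N-1}$. Finally, $\kappa T\le12(1+\tau)\sinh\theta<\ln5$. This proves (S3).

*Density series:* First let $\gamma=0$. The $M$-atom component of the many-body state is $e^{-n|\Lambda|/2}n^{M/2}\Psi_M/\sqrt{M!}$. Hence

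$$
\big\langle A^\dagger_{\mathbf k'_1}\cdots A_{\mathbf k_p}\big\rangle=n^{r/2}e^{-n|\Lambda|}\sum_M\frac{n^M}{M!}\,\mathcal A(E\cup[M]). \tag{S12}
$$

The set $E$ has one label for each operator, and $[M]$ contains $M$ background labels. The amplitude $\mathcal A(S)$ is the overlap of $\Phi_S(T)$ with a product of plane waves, for the following instance of (S1).

The evolution consists of a forward leg under $H(s)$, a pause of length $1/J$, and a backward leg that applies the inverse evolution. An idle label neither hops nor interacts. All labels start in, and are finally projected on, the internal state $0$.

- A background label starts as $1$, takes part in both legs, and is projected on $1$.
- An annihilation label starts as $1$, takes part only in the forward leg, and is projected on $e^{i\mathbf k\cdot x}$.
- A creation label starts as $e^{i\mathbf k'\cdot x}$, takes part only in the backward leg, and is projected on $1$.

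Let $\mathcal A_c(B)$ be the same overlap with $u_B$ in place of $\Phi_B$. For a block of background labels alone, the two legs cancel. Its $\mathcal A_c$ is $|\Lambda|$ for a single label and zero otherwise. Summing over such blocks cancels the factor $e^{-n|\Lambda|}$, and (S12) becomes

$$
n^{r/2}\sum_{\pi\text{ of }E}\ \prod_{B\in\pi}\ \sum_\mu\frac{n^\mu}{\mu!}\mathcal A_c(B\cup[\mu]).
$$

This is the relation between moments and cumulants, so

$$
\Gamma_{pq}^{(\mu)}=\frac{\mathcal A_c(E\cup[\mu])}{\mu!\,|\Lambda|}. \tag{S13}
$$

The rearrangement is an identity of power series. In finite volume the moments, divided by $n^{r/2}$, are entire in $n$, because $|\mathcal A(S)|\le|\Lambda|^{|S|}$. The same then holds for the cumulants, which are polynomials in the moments.

For $g_r$, use $r$ marked labels that behave like background labels on both legs. Let $\Pi$ project on the configurations in which all marked labels occupy one site and are in state $0$. During the pause, apply the on-site term $\pi J\,\Pi$, which produces the unitary operator $1-2\Pi$. We have

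$$
g_r=n^re^{-n|\Lambda|}\sum_M\frac{n^M}{M!}\frac{\langle\Psi_{r+M}|\Pi|\Psi_{r+M}\rangle}{|\Lambda|},
$$

and the matrix element equals $\tfrac12\big[|\Lambda|^{r+M}-\mathcal A([r]\cup[M])\big]$. For a block that lacks any marked label, there is no pulse and the two legs cancel. Hence, for $r+\mu\ge2$,

$$
g_r^{(\mu)}=-\frac{\mathcal A_c([r]\cup[\mu])}{2\,\mu!\,|\Lambda|}, \tag{S14}
$$

while $0\le g_1^{(0)}\le1$.

Both (S13) and (S14) involve $N=r+\mu$ labels and are bounded using (S3). We have $N^\mu/\mu!\le e^N$ and $5e<14$. Also

$$
5e\,[1+\lambda(T)]\le5e\cdot96K(1+\tau)<\Omega .
$$

Together these give Eq. (5).

*Thermodynamic limit:* Multiply every $\eta_j$ by a complex number $\zeta$. Then $\mathcal A_c(S)/|\Lambda|$ is entire in $\zeta$. For $|\zeta|\le2$, the proof of (S3) still applies, with larger values of $\kappa$ and $\lambda$. It gives a bound that depends only on $N$ and $\tau$. By Cauchy's estimate, the term of order $\zeta^\nu$ is at most a constant times $2^{-\nu}$, uniformly in $\ell$ and $W$.

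That term is a sum over families of lattice paths with at most $\nu$ hops in total. Amplitudes factorize over groups of paths that never meet. Only connected families therefore contribute to $\mathcal A_c$, and these have diameter at most $\nu$.

For $\ell>2\nu+1$, the term is consequently a trigonometric polynomial in the external momenta, with coefficients independent of $\ell$. Each $X^{(\mu)}$ thus converges as $\ell\to\infty$, along any convergent sequence of momenta. Equation (5) and dominated convergence give the limit of the series for $n\Omega<1$.

*Three-body loss:* We use the repeated-interaction construction of Lindblad dynamics [20]. Divide $[0,t]$ into steps of length $\delta$. For each step introduce a new, initially empty internal state with field $d_x$. During that step only, add

$$
\tfrac16\sqrt{\gamma/\delta}\,\big(d_x^{\dagger3}a_x^3+\mathrm{H.c.}\big)
$$

to $W_x$. At all other times the $d$ atoms hop freely.

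The vectors $d_x^{\dagger3}|0\rangle/\sqrt6$ are orthonormal. Tracing out $d$ therefore gives the one-step map $1+\delta\mathcal L+o(\delta)$ on any space of bounded atom number. Here $\mathcal L$ is the Lindblad generator with jump operators $\sqrt{\gamma/6}\,a_x^3$. Every finite-volume coefficient converges to its Lindblad value as $\delta\to0$.

All estimates above, including those for $\ell\to\infty$, are independent of $W$ and of the number of internal states. They survive this limit, which completes the proof of the theorem.

*Two-body asymptotics:* Summing Eq. (8) over momenta gives a convolution equation for $f$. Its solution is

$$
\int_0^\infty dt\,e^{izt}f(t)=\frac{i}{zD(z)},\qquad D(z)=1+U\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\mathbf k}-z}.
$$

The function $D$ is continuous in the closed upper half-plane. The known band-edge expansion of the cubic-lattice Green function [21], with $U$ from Eq. (6), gives

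$$
D(z)=-\frac{Um^{3/2}}{4\pi}\sqrt{-z}+c_1z+O(|z|^{3/2}).
$$

There are no other zeros. The imaginary part of $D$ is nonzero off the real axis and inside the band $(0,24J)$. Moreover, $D>0$ for $z<0$ and for $z\ge24J$. At infinity, $D=1+O(1/z)$. We can therefore write

$$
\frac1{zD}=-\frac{4\pi}{Um^{3/2}\,z\sqrt{-z}}+\frac{c_2}{z}+\frac{1-c_2}{z+iJ}+R(z),
$$

where $R$ is $O(|z|^{-1/2})$ at zero and $O(|z|^{-3/2})$ at infinity. In particular, $R$ is integrable on the real axis. The last three terms have bounded inverse transforms, and the first gives Eq. (7).
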